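\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of a non-exchangeable mean-field limit]{A short proof of the mean-field limit for non-exchangeable diffusions with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
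Wang, Zhao and Zhu established the mean-field limit of interacting diffusions with singular kernels and deterministic, signed, possibly unbounded weights, without any symmetry of the joint law. We give a short proof of their theorem, with the same hypotheses and the same conclusion.

The singularity is handled by one tool: the Gagliardo--Nirenberg inequality, applied to a single particle while the others are held fixed. This inequality bounds the interaction directly. Once a particle is removed from the mollified empirical measure, it also bounds the $L^p$ norm of that measure, which gives the regularity of the limit. No pairing of particles, disintegration of the joint law or de Finetti-type theorem is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the behaviour for large $N$ of the particle system
\begin{equation}\label{eq:ips}
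\mathrm dX_i=\frac1N\sum_{j\ne i}w_j^NK(t,X_i-X_j)\ud t+\sqrt2\ud B_i,\qquad i=1,\dots,N,\quad t\in[0,T].
\end{equation}
The particles move in $\R^d$ with $d\ge2$, the $B_i$ are independent Brownian motions, and the kernel $K$ may be singular. The weights are deterministic real numbers such that, for some $r\in(1,\infty]$,
\[
(\mathbb W_r)\qquad \sup_N\|w^N\|_{l^r}<\infty,\qquad\text{where }\ \|w\|_{l^r}=\Big(\frac1N\sum_i|w_i|^r\Big)^{1/r},\quad \|w\|_{l^\infty}=\max_i|w_i|.
\]
The weights differ from one another and the initial law need not be symmetric, so the particles are not exchangeable. The model case is the stochastic vortex system, in which $d=2$, $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot--Savart kernel, and the weights are the circulations.

Let $\tilde w^N$ be a second sequence satisfying $(\mathbb W_r)$. Wang, Zhao and Zhu \cite{WZZ} proved that the limits of the signed empirical measures
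\[
\mu_N(t)=\frac1N\sum_iw_i^N\delta_{X_i(t)},\qquad \tilde\mu_N(t)=\frac1N\sum_i\tilde w_i^N\delta_{X_i(t)}
\]
solve the system
\begin{equation}\label{eq:pde}
\partial_tv=\Delta v-\dv(v\,K*v),\qquad \partial_tg=\Delta g-\dv(g\,K*v).
\end{equation}
For vortices, $v$ is the vorticity of a Navier--Stokes flow and $g$ is a passive scalar. Our purpose is to give a simpler proof of this result.

\subsection{Main results}
The hypotheses and notions of solution are those of \cite{WZZ}. Write $\la x\ra=(1+|x|^2)^{1/2}$ and $L^p_q=L^q([0,T],L^p(\R^d))$, and let $p'$ be the exponent conjugate to $p$. For $\gamma\in(0,1)$ and a probability density $F$ on $\R^{dN}$, set
\[
H(F)=\int F\log F,\quad I(F)=\int\frac{|\nabla F|^2}F,\quad m_\gamma(F)=\sum_i\int\la x_i\ra^\gamma F,\quad \cE(F)=\frac{H(F)+m_\gamma(F)}N.
\]
We put $H=I=+\infty$ for a law without density, and $\cE=+\infty$ if $m_\gamma=\infty$. Let $F^N_t$ be the law of $X^N(t)=(X_1(t),\dots,X_N(t))$. We assume the following.
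\begin{itemize}
\item[$(\mathbb H)$] $\sup_N\cE(F_0^N)<\infty$ for some $\gamma\in(0,1)$. (The same bound with $\gamma\ge1$ implies this one.)
\item[$(\mathbb K_r)$] $K=K_1+K_2$, where $K_1,\dv K_1\in L^{p_1}_{q_1}$, $K_2\in L^{p_2}_{q_2}$ and
\[
\frac d{p_1}+\frac2{q_1}+\frac2r\le2,\qquad \frac d{p_2}+\frac2{q_2}+\frac1r\le1.
\]
For $\ell=1,2$, equality in the $\ell$-th condition is allowed only if $q_\ell$ and $r$ are finite.
\end{itemize}

\begin{definition}
An entropy solution with constant $C$ is a weak solution of \eqref{eq:ips} with initial law $F_0^N$ such that
\begin{equation}\label{eq:ent}
\cE(F_t^N)+\frac1{2N}\int_0^tI(F_s^N)\ud s\le\cE(F_0^N)+C,\qquad t\in[0,T].
\end{equation}
\end{definition}

\begin{proposition}\label{prop:exist}
Assume $(\mathbb H)$, $(\mathbb K_r)$ and $(\mathbb W_r)$. Then \eqref{eq:ips} has an entropy solution for every $N$, with a constant independent of $N$.
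\end{proposition}

Let $\cM(\R^d)$ be the space of finite signed measures, with the weak topology defined by $C_b(\R^d)$.

\begin{definition}\label{def:pde}
A solution of \eqref{eq:pde} is a pair $v,g\in C([0,T],\cM(\R^d))\cap L^1_\infty$ which satisfies \eqref{eq:pde} in the sense of distributions, and such that $v,g\in L^p_q$ whenever
\begin{equation}\label{eq:range}
1\le p,q<\infty,\qquad \frac dp+\frac2{r'}\ge d,\qquad \frac dp+\frac2q\ge d.
\end{equation}
\end{definition}

The main theorem is \cite[Theorem 1.6]{WZZ}.

\begin{theorem}\label{thm:main}
Let $r\in(1,\infty]$. Assume $(\mathbb H)$ and $(\mathbb K_r)$, and let $w^N$ and $\tilde w^N$ satisfy $(\mathbb W_r)$. Let $X^N$ be entropy solutions with a common constant. Suppose that $\mu_N(0)\to v_0$ and $\tilde\mu_N(0)\to g_0$ in $\cM(\R^d)$ almost surely, where $v_0,g_0\in L^1(\R^d)$.

Then the laws of $(\mu_N,\tilde\mu_N)$ are tight on $C([0,T],\cM(\R^d))^2$. Every subsequential limit is almost surely a solution of \eqref{eq:pde}, in the sense of Definition \ref{def:pde}, with initial value $(v_0,g_0)$.
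\end{theorem}

The whole sequence converges if the solution is unique. For completeness we also give a short proof of the uniqueness assertion of \cite[Theorem 1.7]{WZZ}. It plays no part in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:unique}
System \eqref{eq:pde} has at most one solution with a given initial value in each of the following cases:
\begin{enumerate}
\item $K$ is the Biot--Savart kernel and $r\ge4/3$;
\item $K\in L^p_q$, with $\frac dp+\frac2q+\frac1r\le1$ and $\frac dp+\frac2q<1$.
\end{enumerate}
\end{theorem}

The Biot--Savart kernel satisfies $(\mathbb K_r)$ for $r>2$, with $K_1=K1_{\{|x|\le1\}}$. The two theorems therefore give the convergence of the vortex system for $r>2$, where \cite{WZZ} requires $r\ge3$.

Propagation of chaos for the vortex system goes back to Osada \cite{Osa}. The compactness method based on the Fisher information is due to Fournier, Hauray and Mischler \cite{FHM}, and rates for i.i.d.\ circulations are obtained in \cite{FW}. These works treat exchangeable particles. Non-exchangeable systems with regular kernels are studied in \cite{BCW,JPS,Gra}, among others. The only proof of Theorem \ref{thm:main} known to us is that of \cite{WZZ}.

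\subsection{Difficulties and methodology}
The lack of symmetry causes two difficulties.

The first is to bound $\E|K(X_i-X_j)|$, on average over $i$ and $j$, by $I(F)/N$. In \cite{WZZ} this is done by averaging over all partitions of the particles into pairs, rotating each pair, and using the superadditivity of $I$. We instead write $I=\sum_iI_i$, where $I_i$ involves only the gradient in $x_i$, and apply the Gagliardo--Nirenberg inequality in $x_i$ alone. This gives $\E|K(X_i-X_j)|\le C\|K\|_pI_i^{d/2p}$, and it remains to sum over $i$.

The second is to show that limits of empirical measures have densities in $L^p_q$. For symmetric laws this follows from the de Finetti--Hewitt--Savage theorem and the affinity of the mean Fisher information \cite{HM,Rou}. In \cite{WZZ} it takes several steps:
\begin{itemize}
\item auxiliary random measures are built by disintegrating the joint law;
\item they are estimated by chain rules for $H$ and $I$;
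\item they are compared with the empirical measures by martingale concentration;
\item they are passed to the limit by the Jakubowski--Skorokhod theorem.
\end{itemize}
We replace these steps by one estimate on the mollified empirical measure $u$ (Lemma \ref{lem:loo}). The integral $\int u^p$ is an average over $i$ of the mollification of $u^{p-1}$ evaluated at $X_i$. Deleting particle $i$ from $u$ changes $u$ very little, and makes it a function of the other particles only. The same one-particle inequality then applies.

Finally, we split the weights into positive and negative parts. All limits are then taken in a Polish space, where the classical Prokhorov theorem suffices.

Several ingredients are borrowed. The compactness scheme, the entropy computation for $K_1+K_2$ and the use of H\"older norms on path space come from \cite{FHM,WZZ}. Applying a one-body inequality with the other variables fixed is routine for many-body Schr\"odinger operators; see \cite{HHLT} for sharper inequalities, and \cite{Kin} for applications to singular diffusions. Leaving out one sample point is a classical device in statistics. The closest use of it that we know is by Chen, Ren and Wang \cite{CRW}, who combine it with the splitting $I=\sum_iI_i$ and a one-particle logarithmic Sobolev inequality. We are not aware of an earlier statement of Lemma \ref{lem:loo}.

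The method of \cite{WZZ} also yields bounds on the gradient of the limit. They are not part of Theorem \ref{thm:main}, and we neither prove nor use them.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the one-particle inequality. In Section \ref{sec:fisher} we estimate the interaction and prove Proposition \ref{prop:exist}. Section \ref{sec:reg} contains the bound on the mollified empirical measure. Theorems \ref{thm:main} and \ref{thm:unique} are proved in Section \ref{sec:mf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We drop the superscript $N$ from the weights. Set $c_i=1+|w_i|+|\tilde w_i|$ and $A=\sup_N\|c\|_{l^r}$. Then
\begin{equation}\label{eq:small}
\frac1N\sum_ic_i\le A,\qquad \max_i\frac{c_i}N\le AN^{-1/r'}\to0,\qquad \eta_N:=\frac1{N^2}\sum_ic_i^2\to0.
\end{equation}
By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:holder}
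\frac1N\sum_ic_iy_i^\theta\le A\Big(\frac1N\sum_iy_i\Big)^\theta\qquad\text{for }y_i\ge0,\quad 0\le\theta\le\frac1{r'}.
\end{equation}
Unless stated otherwise, constants $C$ depend only on the data and on the exponents in use, and not on $N$ or on a regularization parameter.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\cC=C([0,T],\R^d)$, and $[\,\cdot\,]_\alpha$ for the H\"older seminorm on $\cC$. The finite nonnegative measures on $\cC$, with weak convergence, form a Polish space $\cM_+(\cC)$. The space $C([0,T],\cM(\R^d))$ carries the seminorms $\sup_t|\la\mu(t),\varphi\ra|$, $\varphi\in C_b(\R^d)$. Laws on it are understood to be Radon measures, so limits in law are unique.

\subsection{Entropy and Fisher information}
Up to normalization and an additive constant, $\cE(F)$ is the relative entropy of $F$ with respect to the density proportional to $\exp(-\sum_i\la x_i\ra^\gamma)$. Hence $\cE$ is weakly lower semicontinuous, as is $I$ \cite[Lemma 3.5]{HM}. Comparison with $\exp(-\frac12\sum_i\la x_i\ra^\gamma)$ gives
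\begin{equation}\label{eq:lower}
\cE(F)\ge\frac{m_\gamma(F)}{2N}-C.
\end{equation}
We decompose $I=\sum_iI_i$, where $I_i(F)=4\int|\nabla_{x_i}\sqrt F|^2$.

\begin{lemma}[One-particle inequality]\label{lem:one}
Let $p\in(1,\infty]$ with $\theta:=\frac d{2p}\le1$. Let $X$ be a random vector in $\R^{dN}$ whose law $F$ satisfies $I(F)<\infty$. Given a Borel function $V\ge0$ on $\R^{dN}$, let $V^{(i)}=\|V\|_{L^p(\mathrm dx_i)}$, which is a function of the variables other than $x_i$. Then
\[
\E V(X)\le C_{d,p}\,\big\|V^{(i)}(X)\big\|_{L^{1/(1-\theta)}(\Omega)}\,I_i(F)^\theta.
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality \cite{Nir} states that $\|h\|_{2p'}\le C\|h\|_2^{1-\theta}\|\nabla h\|_2^\theta$ for $h\in H^1(\R^d)$. Apply it to $\sqrt F$ as a function of $x_i$. For almost every value of the other variables,
\[
\int VF\ud x_i\le V^{(i)}\|\sqrt F\|^2_{L^{2p'}(\mathrm dx_i)}\le CV^{(i)}\Big(\int F\ud x_i\Big)^{1-\theta}\Big(\int|\nabla_{x_i}\sqrt F|^2\ud x_i\Big)^\theta.
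\]
Now integrate in the other variables, using H\"older's inequality with exponents $\frac1{1-\theta}$ and $\frac1\theta$.
\end{proof}

The next lemma is the classical entropy inequality for a smooth drift. It is needed only for Proposition \ref{prop:exist}.

\begin{lemma}\label{lem:smooth}
Let $\mathrm dY=b(t,Y)\ud t+\sqrt2\ud B$ in $\R^{dN}$, where $b$ is smooth and bounded with bounded derivatives. Let $F_t$ be the law of $Y(t)$, with $\cE(F_0)<\infty$. Then
\[
H(F_t)+\int_0^tI(F_s)\ud s\le H(F_0)-\int_0^t\E\dv b(s,Y(s))\ud s.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $N$, $b$ and $F_0$. Let $G_\eps$ be the approximate identity generated by a multiple of $\la x\ra^{-dN-3}$, and let $f_t=G_\eps*F_t$. Then
\[
\partial_tf=\Delta f-\dv(bf+R),\qquad R=G_\eps*(bF)-bf.
\]
The functions $\partial_tf$, $\nabla f$, $\nabla^2f$, $R$, $\nabla R$ are bounded by $C_\eps f$. Also $|\log f|\le C_\eps\la x\ra^\gamma$ and $\sup_tm_\gamma(f_t)<\infty$. We may therefore differentiate $H(f)$ and integrate by parts. By Cauchy--Schwarz, $\int|R|^2/f\le\|\nabla b\|_\infty^2\int|x|^2G_\eps\le C\eps^2$, so
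\[
\frac{\mathrm d}{\mathrm dt}H(f)=-I(f)-\int f\dv b+\int\frac{R\cdot\nabla f}f\le-(1-\eps)I(f)-\int f\dv b+C\eps.
\]
Integrate in time and use $H(f_0)\le H(F_0)$, which follows from Jensen's inequality. As $\eps\to0$ we have $f_s\to F_s$ weakly and $m_\gamma(f_s)\to m_\gamma(F_s)$. Lower semicontinuity gives the claim.
\end{proof}

\section{Uniform Fisher information}\label{sec:fisher}

Let $X=(X_1,\dots,X_N)$ be a continuous process with time marginals $F_t$. For a Borel function $f(t,z)$ on $[0,T]\times\R^d$, define
\[
J(t)=\frac{I(F_t)}N,\qquad \Pi_t(f)=\frac1{N^2}\sum_{i\ne j}c_ic_j\,\E\int_0^t|f(s,X_i(s)-X_j(s))|\ud s,\qquad \Pi=\Pi_T.
\]
Call a pair $(p,q)$ \emph{admissible} if
\[
\frac d{2p}+\max\Big\{\frac1q,\frac1r\Big\}<1.
\]
For the pairs $(p_1,q_1)$ and $(p_2/2,q_2/2)$, condition $(\mathbb K_r)$ says that $\frac d{2p}+\frac1q+\frac1r\le1$, with strict inequality unless $q$ and $r$ are finite. Hence these two pairs are admissible, and so is $(p_2,q_2)$.

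\begin{lemma}\label{lem:pair}
If $(p,q)$ is admissible and $\int_0^tJ<\infty$, then $\Pi_t(f)\le C\|f\|_{L^p_q}\big(\int_0^tJ\big)^{d/2p}$.
\end{lemma}

\begin{proof}
Let $\theta=\frac d{2p}$. For $i\ne j$, Lemma \ref{lem:one} gives $\E|f(s,X_i(s)-X_j(s))|\le C\|f(s)\|_pI_i(F_s)^\theta$. Since $\theta<1/r'$, summing with \eqref{eq:holder} gives $\Pi_t(f)\le CA^2\int_0^t\|f(s)\|_pJ(s)^\theta\ud s$. Since $\theta+1/q<1$, H\"older's inequality in time finishes the proof.
\end{proof}

Extend $K_1$ and $K_2$ by zero for $t\notin[0,T]$. Let $K_1^n$ and $K_2^n$ be their standard mollifications in $(t,z)$ at scale $1/n$. Set $K^n=K_1^n+K_2^n$ and $K^\infty=K$. For finite $n$ these kernels are smooth and bounded with bounded derivatives, and $K^n\to K$ almost everywhere. Mollification does not increase the norms in $(\mathbb K_r)$.

Admissibility is an open condition, so we can fix $\lambda>1$ such that $(p_\ell/\lambda,q_\ell/\lambda)$ is admissible for $\ell=1,2$. Put
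\[
\alpha=\min\Big\{1-\frac1\lambda,\frac13\Big\},\qquad \beta=\frac\gamma{r'},\qquad \phi(\omega)=\la\omega(0)\ra^\beta+[\omega]_\alpha\quad(\omega\in\cC).
\]
By the Arzel\`a--Ascoli theorem, the sublevel sets of $\phi$ are compact.

\begin{lemma}\label{lem:unif}
Let $X$ satisfy \eqref{eq:ent} with a given constant, and let its initial law satisfy $(\mathbb H)$.
\begin{enumerate}
\item We have $\Pi(K-K^n)\le\delta_n$, where $\delta_n\to0$ and $\delta_n$ does not depend on $N$ or $X$.
\item If $X$ also solves \eqref{eq:ips} with kernel $K^n$ for some $n\le\infty$, then $\frac1N\sum_ic_i\,\E\phi(X_i)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ent}, \eqref{eq:lower} and $(\mathbb H)$,
\begin{equation}\label{eq:U}
\sup_{t\le T}\frac{m_\gamma(F_t)}N+\int_0^TJ\le C.
\end{equation}
Apply Lemma \ref{lem:pair} to $|K^n_1|^\lambda$ and $|K^n_2|^\lambda$, and apply \eqref{eq:holder} to $y_i=\E\la X_i(t)\ra^\gamma$ with $\theta=1/r'$. This gives
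\begin{equation}\label{eq:ui}
\sup_{n\le\infty}\Pi(|K^n|^\lambda)\le C,\qquad \sup_{t\le T}\frac1N\sum_ic_i\,\E\la X_i(t)\ra^\beta\le C.
\end{equation}
Since $\la x-y\ra^\beta\le\la x\ra^\beta+\la y\ra^\beta$, we also have $\Pi(\la z\ra^\beta)\le C$.

(1) Let $f=|K-K^n|$. For all $L,R>0$,
\[
f\le L^{1-\lambda}f^\lambda+LR^{-\beta}\la z\ra^\beta+\min\{f,L\}1_{\{|z|\le R\}}.
\]
Choose $k<\infty$ so large that $(k,k)$ is admissible. By \eqref{eq:ui} and Lemma \ref{lem:pair},
\[
\Pi(f)\le C\Big(L^{1-\lambda}+LR^{-\beta}+\big\|\min\{f,L\}1_{\{|z|\le R\}}\big\|_{L^k_k}\Big).
\]
Let $\delta_n$ be the infimum of the right side over $L$ and $R$. The last term tends to zero as $n\to\infty$, by dominated convergence. Letting then $R\to\infty$ and $L\to\infty$ shows that $\delta_n\to0$.

(2) Let $b_i$ be the drift of $X_i$. By the inequalities of H\"older and Jensen,
\[
[X_i]_\alpha\le C\Big(1+\int_0^T|b_i|^\lambda\ud t+[B_i]_\alpha\Big),\qquad |b_i|^\lambda\le\frac{A^{\lambda-1}}N\sum_{j\ne i}c_j|K^n(t,X_i-X_j)|^\lambda.
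\]
Since $\alpha<1/2$, we have $\E[B_i]_\alpha\le C$. The claim follows from \eqref{eq:ui}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Take $\tilde w=0$. For $n\le\infty$, let $b^n$ be the drift in \eqref{eq:ips} with kernel $K^n$. For finite $n$, let $X^n$ be the strong solution with this drift and initial law $F_0^N$. Denote its driving noise by $B^n$ and its marginals by $F_t$.

We first prove \eqref{eq:ent} for $X^n$. Lemma \ref{lem:smooth} applies, and with \eqref{eq:lower} it shows that $\int_0^TJ<\infty$. The part $a$ of the drift that comes from $K_2^n$ satisfies
\[
-\int F_t\dv a=\int a\cdot\nabla F_t\le\frac14I(F_t)+\int|a|^2F_t,\qquad |a_i|^2\le\frac AN\sum_{j\ne i}c_j|K_2^n(t,x_i-x_j)|^2.
\]
It\^o's formula gives $\frac{\mathrm d}{\mathrm dt}\E\la X_i^n\ra^\gamma\le C+\E|b^n_i|$. Inserting these bounds in Lemma \ref{lem:smooth}, we obtain
\[
\cE(F_t)+\frac34\int_0^tJ\le\cE(F_0^N)+C+\Pi_t(\dv K_1^n)+A\,\Pi_t(|K_2^n|^2)+\Pi_t(K_1^n)+\Pi_t(K_2^n).
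\]
By Lemma \ref{lem:pair}, each of the last four terms is at most $C(\int_0^tJ)^\theta$ for some $\theta<1$. Their sum is thus at most $C+\frac14\int_0^tJ$. This proves \eqref{eq:ent}, with a constant independent of $n$ and $N$.

Now fix $N$. By Lemma \ref{lem:unif}(2), a subsequence of $X^n$ converges in law in $\cC^N$ to a process $X$. By lower semicontinuity and Fatou's lemma, $X$ satisfies \eqref{eq:ent}. Define
\[
\mathcal B^m(x)(t)=\frac1{\sqrt2}\Big(x(t)-x(0)-\int_0^tb^m(s,x(s))\ud s\Big),\qquad B=\mathcal B^\infty(X).
\]
The process $B$ is well defined by \eqref{eq:ui}. For finite $m$ the map $\mathcal B^m$ is continuous on $\cC^N$, and Lemma \ref{lem:unif}(1) gives
\[
\E\|\mathcal B^m(X^n)-B^n\|_\infty\le N(\delta_m+\delta_n),\qquad \E\|\mathcal B^m(X)-B\|_\infty\le N\delta_m.
\]
Letting $n\to\infty$ and then $m\to\infty$, we see that $(X^n,B^n)\to(X,B)$ in law. Hence $B(t)-B(s)$ is a centred Gaussian vector with covariance $(t-s)\mathrm{Id}$, independent of $(X,B)|_{[0,s]}$. So $B$ is a Brownian motion in the filtration of $(X,B)$, and $X$ solves \eqref{eq:ips} by the definition of $B$.
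\end{proof}

\section{Regularity of mollified empirical measures}\label{sec:reg}

The following estimate holds at fixed $N$ and does not involve the dynamics.

\begin{lemma}\label{lem:loo}
Let $1<p<\infty$, and suppose that $q:=2p'/d\ge r'$. Let $X$ be a random vector in $\R^{dN}$ with law $F$. Let $\rho$ be an even, bounded probability density on $\R^d$ such that $(1+\|\rho\|_\infty)\max_ic_i\le N$. Then
\[
u=\frac1N\sum_ic_i\,\rho(\cdot-X_i)\qquad\text{satisfies}\qquad \E\|u\|_p^q\le C\Big(1+\frac{I(F)}N\Big),
\]
where $C$ depends only on $d$, $p$ and $A$.
\end{lemma}

\begin{proof}
We may assume that $I(F)<\infty$. Let $u_i=u-\frac{c_i}N\rho(\cdot-X_i)$, which is a function of the particles other than $X_i$. Set $M=1+\|u\|_p$ and $M_i=1+\|u_i\|_p$. The removed term has norm at most $1$ in $L^1$ and in $L^\infty$, hence also in $L^p$. Therefore
\[
0\le u_i\le u\le u_i+1,\qquad M_i\le M\le2M_i.
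\]
In particular $u^{p-1}\le2^{p-1}(1+u_i^{p-1})$, so
\[
\|u\|_p^p=\frac1N\sum_ic_i\,(\rho*u^{p-1})(X_i)\le C+\frac CN\sum_ic_i\,(\rho*u_i^{p-1})(X_i).
\]
The same bound holds for $M^p$. Multiply it by $M^{q-p}$, which is at most $M^{q-1}$ and at most $CM_i^{q-p}$. We get
\begin{equation}\label{eq:loo}
M^q\le CM^{q-1}+\frac CN\sum_ic_iV_i,\qquad V_i=M_i^{q-p}\,(\rho*u_i^{p-1})(X_i).
\end{equation}

Neither $M_i$ nor $u_i$ involves the $i$-th variable. Young's convolution inequality therefore gives
\[
\|V_i\|_{L^{p'}(\mathrm dx_i)}\le M_i^{q-p}\|u_i\|_p^{p-1}\le M_i^{q-1}\le M^{q-1}.
\]
Apply Lemma \ref{lem:one} with exponent $p'$, for which $\theta=1/q$. It yields
\[
\E V_i\le C(\E M^q)^{1-1/q}I_i(F)^{1/q}.
\]
Take expectations in \eqref{eq:loo} and use \eqref{eq:holder}, which applies because $1/q\le1/r'$. The result is
\[
\E M^q\le C(\E M^q)^{1-1/q}\Big(1+\Big(\frac{I(F)}N\Big)^{1/q}\Big).
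\]
Since $M\le1+A\|\rho\|_p$ is bounded, we may divide by $(\E M^q)^{1-1/q}$, and the lemma follows.
\end{proof}

\section{Mean-field limits}\label{sec:mf}

In Sections \ref{sec:tight} and \ref{sec:ident} we prove Theorem \ref{thm:main}. Lemma \ref{lem:unif} and the bound \eqref{eq:U} apply to $X^N$ uniformly in $N$.

\subsection{Tightness}\label{sec:tight}
Let $\cX$ be the Polish space of all $Q=(Q^1,\dots,Q^4)\in\cM_+(\cC)^4$ with $\sum_kQ^k(\cC)\le A$. Write $Q^k_t$ for the marginal of $Q^k$ at time $t$, and associate with $Q$ the measures
\[
v(t)=Q^1_t-Q^2_t,\qquad g(t)=Q^3_t-Q^4_t,\qquad \nu(t)=\sum_kQ^k_t.
\]
Then $|v(t)|,|g(t)|\le\nu(t)$, and $\nu(t)$ has mass at most $A$.

The map $Q\mapsto(v,g)$ is continuous from $\cX$ to $C([0,T],\cM(\R^d))^2$. Indeed, if $Q_n\to Q$ and $t_n\to t$, then $Q_n^k\otimes\delta_{t_n}\to Q^k\otimes\delta_t$. Testing with the function $(\omega,s)\mapsto\varphi(\omega(s))$, for $\varphi\in C_b(\R^d)$, shows that $\la Q^k_{n,t},\varphi\ra\to\la Q^k_t,\varphi\ra$ uniformly in $t$.

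Let $a^1,\dots,a^4$ be the nonnegative weights $w^+,w^-,\tilde w^+,\tilde w^-$. Define $Q_N\in\cX$ by
\[
Q_N^k=\frac1N\sum_ia_i^k\delta_{X_i}.
\]
For $Q=Q_N$ we have $(v,g)=(\mu_N,\tilde\mu_N)$ and $\nu(t)\le\frac1N\sum_ic_i\delta_{X_i(t)}$.

By Prokhorov's theorem, the set $\{Q\in\cX:\sum_k\la Q^k,\phi\ra\le R\}$ is compact. By Lemma \ref{lem:unif}(2) and Markov's inequality, it contains $Q_N$ with probability at least $1-C/R$. Hence the laws of $Q_N$ are tight, and by continuity so are the laws of $(\mu_N,\tilde\mu_N)$.

\subsection{Identification of the limits}\label{sec:ident}
Take a subsequence along which $(\mu_N,\tilde\mu_N)$ converges in law. Along a further subsequence, $Q_N$ converges in law to a random element $Q$ of $\cX$. The limit of $(\mu_N,\tilde\mu_N)$ then has the law of the pair $(v,g)$ associated with $Q$. The assumption on the initial data gives $(v(0),g(0))=(v_0,g_0)$ almost surely. It remains to check the regularity and the equation.

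\medskip
\emph{Step 1: regularity.} Conditions \eqref{eq:range} say that $2p'/d\ge\max\{q,r'\}$. Fix $1<p<\infty$ with $2p'/d\ge r'$; such $p$ exist because $r>1$. Let $\rho_\eps$ be an even standard mollifier.

For fixed $\eps$ and large $N$, Lemma \ref{lem:loo} applies to $X^N(t)$ and $\rho_\eps$, by \eqref{eq:small}. Together with \eqref{eq:U}, it shows that the functional
\[
Q\mapsto\int_0^T\|\rho_\eps*\nu(t)\|_p^{2p'/d}\ud t
\]
has expectation at most $C$ at $Q_N$. This functional is lower semicontinuous on $\cX$ by Fatou's lemma, so the same bound holds at the limit $Q$.

We have $\|\nu(t)\|_p\le\liminf_{\eps\to0}\|\rho_\eps*\nu(t)\|_p$, where the left side is $+\infty$ if $\nu(t)$ has no density in $L^p$. Fatou's lemma therefore gives
\begin{equation}\label{eq:reg}
\E\int_0^T\|\nu(t)\|_p^{2p'/d}\ud t\le C.
\end{equation}
In particular, almost surely, $\nu(t)$ has a density for almost every $t$, and $\|\nu\|_{L^1_\infty}\le A$.

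For $1<p<\bar p$, interpolation gives $\|\nu(t)\|_p^{p'}\le A^{p'-\bar p'}\|\nu(t)\|_{\bar p}^{\bar p'}$. It is thus enough to use \eqref{eq:reg} for countably many $p$, including the largest allowed one if there is one. We conclude that, almost surely, $\nu\in L^p_q$ for all $(p,q)$ in \eqref{eq:range}. The same holds for $v$ and $g$, since $|v|,|g|\le\nu$.

\medskip
\emph{Step 2: the singular term in the limit.} For a Borel function $f(t,z)$, set
\[
\mathcal D_f(Q)=\int_0^T\!\!\iint|f(s,x-y)|\,\nu(s,\mathrm dx)\,\nu(s,\mathrm dy)\ud s.
\]
If $f$ is bounded and continuous, then $\mathcal D_f$ is bounded and continuous on $\cX$. Separating the terms $i=j$ gives $\E\mathcal D_f(Q_N)\le\Pi(f)+T\|f\|_\infty\eta_N$.

Take $f=K^m-K^n$ and let $N\to\infty$. By Lemma \ref{lem:unif}(1), $\E\mathcal D_{K^m-K^n}(Q)\le\delta_m+\delta_n$. Now $K^m\to K$ almost everywhere, and $\nu(s)$ has a density for almost every $s$ by Step 1. So Fatou's lemma gives
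\begin{equation}\label{eq:limK}
\E\,\mathcal D_{K-K^n}(Q)\le\delta_n.
\end{equation}
In particular $\mathcal D_K(Q)<\infty$ almost surely, so $v\,K*v$ and $g\,K*v$ are integrable on $[0,T]\times\R^d$.

\medskip
\emph{Step 3: the equation.} Fix $t\in[0,T]$ and $\varphi\in C_c^\infty(\R^d)$. For $n\le\infty$, define
\begin{align*}
\mathcal R^n(Q)={}&\la g(t)-g(0),\varphi\ra-\int_0^t\la g(s),\Delta\varphi\ra\ud s\\
&-\int_0^t\!\!\iint\nabla\varphi(x)\cdot K^n(s,x-y)\,g(s,\mathrm dx)\,v(s,\mathrm dy)\ud s.
\end{align*}
For finite $n$, this functional is bounded and continuous on $\cX$, and It\^o's formula gives
\begin{align*}
\mathcal R^n(Q_N)={}&\frac{\sqrt2}N\sum_i\tilde w_i\int_0^t\nabla\varphi(X_i)\cdot\mathrm dB_i-\frac1{N^2}\sum_i\tilde w_iw_i\int_0^t\nabla\varphi(X_i)\cdot K^n(s,0)\ud s\\
&+\frac1{N^2}\sum_{i\ne j}\tilde w_iw_j\int_0^t\nabla\varphi(X_i)\cdot(K-K^n)(s,X_i-X_j)\ud s.
\end{align*}
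By It\^o's isometry and Lemma \ref{lem:unif}(1),
\[
\E|\mathcal R^n(Q_N)|\le\|\nabla\varphi\|_\infty\big(\sqrt{2T\eta_N}+T\|K^n\|_\infty\eta_N+\delta_n\big).
\]
Letting $N\to\infty$ gives $\E|\mathcal R^n(Q)|\le\|\nabla\varphi\|_\infty\delta_n$. With \eqref{eq:limK}, we obtain $\E|\mathcal R^\infty(Q)|\le2\|\nabla\varphi\|_\infty\delta_n$ for every $n$. Hence $\mathcal R^\infty(Q)=0$ almost surely.

By Step 2, $\mathcal R^\infty(Q)$ is almost surely continuous in $t$, and in $\varphi$ for the $C_b^2$ norm. Using countable dense sets, we find that almost surely it vanishes for all $t$ and $\varphi$. This is the equation for $g$. Replacing $(g,\tilde w)$ by $(v,w)$ gives the equation for $v$, and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Uniqueness}
The argument is the usual one for mild solutions, as in \cite{FJR}. For other uniqueness results on the vorticity equation, see \cite{GG,BRZ}.

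\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(v^1,g^1)$ and $(v^2,g^2)$ be solutions with the same initial value. Set
\[
h=|v^1-v^2|+|g^1-g^2|,\qquad U=|v^1|+|v^2|+|g^1|+|g^2|,\qquad \Phi=(|K|*U)\,h+(|K|*h)\,U.
\]
The estimates below, with $U$ in place of $h$, show that the fluxes in \eqref{eq:pde} are integrable on $[0,T]\times\R^d$. So Duhamel's formula holds. If $\Gamma$ denotes the heat kernel, it gives
\[
h(t)\le\int_0^t|\nabla\Gamma_{t-s}|*\Phi(s)\ud s.
\]
We use the Hardy--Littlewood--Sobolev inequality: on $\R^k$, convolution with $|x|^{-\sigma}$ maps $L^a$ to $L^b$ if $1<a<b<\infty$ and $\frac1a+\frac\sigma k=1+\frac1b$.

In case (1), Definition \ref{def:pde} gives $U\in L^{4/3}_4$. The inequality on $\R^2$ gives $\|\Phi\|_1\le C\|U\|_{4/3}\|h\|_{4/3}$. Since $\|\nabla\Gamma_t\|_{4/3}=Ct^{-3/4}$, the inequality on $\R$ then gives
\[
\|h\|_{L^4(0,\tau;L^{4/3})}\le C\|\Phi\|_{L^2(0,\tau;L^1)}\le C\|U\|_{L^4(0,\tau;L^{4/3})}\|h\|_{L^4(0,\tau;L^{4/3})}.
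\]

In case (2), Definition \ref{def:pde} gives $U\in L^{p'}_{2p/d}$. Hence $\|K\|_p\|U\|_{p'}\in L^a(0,T)$, where $\frac1a=\frac1q+\frac d{2p}<\frac12$. Since $\|\Phi\|_1\le2\|K\|_p\|U\|_{p'}\|h\|_1$ and $\|\nabla\Gamma_t\|_1=Ct^{-1/2}$, H\"older's inequality gives
\[
\|h\|_{L^\infty(0,\tau;L^1)}\le C\tau^{\frac12-\frac1a}\|h\|_{L^\infty(0,\tau;L^1)},
\]
where $C$ depends on the norm of $U$.

In both cases $h=0$ on $[0,\tau]$ for small $\tau$. The same $\tau$ works from any starting time, so $h=0$ on $[0,T]$.
\end{proof}

\end{document}
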